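\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Lip}{\mathrm{Lip}_{\mathcal P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ts}{\theta^\star}
\newcommand{\hth}{\widehat{\theta}_\ve}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Kernel inversion and drift estimation for rough processes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X^\ve$ solve a stochastic Volterra equation with noise level $\ve$ and with a kernel
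whose singularity is of order $u^{\alpha-1}$, $\alpha\in(1/2,1)$. Gloter and Yoshida proved
that a sample of $X^\ve$ with step $h$ determines the driving semimartingale up to an error
of order $h^{1/2}$, and deduced that a quasi maximum likelihood estimator of the drift is
consistent and asymptotically normal as $\ve\to0$. We give short proofs of these three
theorems. The reconstruction bound is obtained from Young's inequality for two explicit
sequences. Both statistical theorems are obtained from a single estimate on weighted sums
of residuals, proved by summation by parts. No third derivative of the drift is needed.
\end{abstract}

\section{Introduction}

Stochastic Volterra equations describe random systems with memory. Their study goes back to
\cite{BM}, and singular kernels are treated for instance in \cite{ALP,Wang}. When the kernel
behaves like $u^{\alpha-1}$ at the origin, with $\alpha\in(1/2,1)$, the increments of the
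solution over a time $h$ are of order $h^{\alpha-1/2}$. Such rough processes are widely used
to model volatility \cite{GJR}.

This work concerns the estimation of $\ts$ in the equation
\begin{equation}\label{eq:model}
X^\ve_t=x_0+\int_0^tK(t-s)\,dZ^\ve_s,\qquad
Z^\ve_t=\ve\int_0^ta(X^\ve_s)\,dB_s+\int_0^tb(X^\ve_s,\ts)\,ds,
\end{equation}
when $X^\ve$ is sampled with step $h$ on $[0,T]$ and $\ve\to0$. For semimartingale models
this is a classical problem (see \cite{Kut,LSS,SU}). For rough ones, a trajectory fitting
estimator is studied in \cite{GYtfe}. Likelihood methods start from the identity
$Z^\ve=L\star(X^\ve-x_0)$, where $L$ is the first kind resolvent of $K$ (see \cite{ALP}, and
\cite{BFKou,BFKcir} for ergodic models). Replacing $X^\ve$ by its piecewise constant
interpolation in this identity gives an observable process $Z^{\ve,(h)}$. The triangle
inequality bounds the resulting error by the size of an increment of $X^\ve$, as in
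\cite{BFKcir}. Gloter and Yoshida \cite{GY} discovered that the error is much smaller:
\[
\norm{Z^{\ve,(h)}_t-Z^\ve_t}_{\LL^p(\Omega)}\le C\,(\ve h^{1/2}+h^\alpha).
\]
From this they derived the consistency and the asymptotic normality of a quasi maximum
likelihood estimator. We reprove these results, which are Theorems 3.1, 4.1 and 4.2 of
\cite{GY}. The proofs given there are the only earlier ones that we know of.

As in \cite{GY}, we write the reconstruction error as the integral of a deterministic
function against $dZ^\ve$. In \cite{GY} this function is bounded pointwise, by splitting an
integral into three regions with two regimes each, and the singular majorant so obtained is
then integrated, once in $\LL^1$ and once in $\LL^2$. We make no pointwise estimate of it.
Its norms on the cells of the grid are dominated by the convolution of the sequences
$(1+m)^{-\alpha}$ and $(1+m)^{\alpha-2}$. The first is square summable because $\alpha>1/2$,
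the second is summable because $\alpha<1$, and Young's inequality concludes. Taking norms
cell by cell is the usual way to estimate convolutions in amalgam spaces (see \cite{FS}).

For the statistical part, \cite{GY} has four lemmas, on the limit of the contrast, its
tightness, its gradient and its Hessian. In the lemma on the gradient, the weights are
frozen along the deterministic path $X^0$, a summation by parts is performed, and the bounded
variation of $X^0$ is drawn from the regularity theory of \cite{MF}. We borrow the summation
by parts, but apply it directly to the random weights. The standard bound on the increments
of $X^\ve$ then suffices, and the estimate is uniform in the parameter, so that it serves for
both theorems. Finally, we linearize the residuals in the normal equations, as is customary
in nonlinear least squares, and the Hessian does not appear.

Section \ref{S:model} describes the model and the standard tools that we use. The kernel is
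inverted in Section \ref{S:inv}, and the estimator is studied in Section \ref{S:stat}. The
Appendix, on which no proof depends, discusses the constant in the reconstruction bound for
$p<2$.

\section{Model}\label{S:model}

Let $B$ be an $r$-dimensional Brownian motion on a filtered probability space that satisfies
the usual conditions. We fix $T>0$, $x_0\in\R^d$, a compact convex set
$\Theta\subset\R^{d_\Theta}$, a point $\ts\in\Theta$, and coefficients
$a:\R^d\to\R^{d\times r}$ and $b:\R^d\times\Theta\to\R^d$. The noise level $\ve$ lies in
$[0,1]$. We write $|\cdot|$ for the Euclidean norm of a vector or a matrix, $^*$ for
transposition, and $\norm{\cdot}_p$ for the norm of $\LL^p(\Omega)$. Constants $C$ may vary
between occurrences. They never depend on $\ve$, on the mesh sizes, or on time variables.

Let $\alpha\in(1/2,1)$. The kernel $K$ vanishes on $(-\infty,0]$, is $\mathcal C^1$ on
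$(0,\infty)$, and satisfies
\begin{equation}\label{eq:K}
|K(u)|\le c\,u^{\alpha-1},\qquad |K'(u)|\le c\,u^{\alpha-2},\qquad 0<u\le T.
\end{equation}

\begin{assumption}\label{A:lip}
The coefficients $a$ and $b$ are continuous, and globally Lipschitz in $x$ uniformly in
$\theta$.
\end{assumption}

\begin{assumption}\label{A:res}
There is a measurable function $L$ such that $|L(u)|\le c\,u^{-\alpha}$ and
$\int_0^uL(u-v)K(v)\,dv=1$ for $0<u\le T$.
\end{assumption}

By \eqref{eq:K}, the integrals $\int_0^\delta K(u)^2du$ and $\int(K(u+\delta)-K(u))^2du$, the
latter over any bounded subinterval of $(0,\infty)$, are $O(\delta^{2\alpha-1})$. For such a
kernel and under \ref{A:lip}, Theorem 3.3 and Lemma 3.1 of \cite{ALP} state that
\eqref{eq:model} has a unique continuous strong solution, whose moments on $[0,T]$ are bounded
in terms of $x_0$, $K$, $T$ and the linear growth constant of the coefficients. Thus
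\begin{equation}\label{eq:mom}
\sup_{\ve\in[0,1]}\ \sup_{t\le T}\ \norm{X^\ve_t}_p<\infty\qquad\text{for all }p\ge1 .
\end{equation}
The solution $X^0$ is deterministic. From now on we write $X,Z$ for $X^\ve,Z^\ve$, and we set
\[
\mathsf a_p=\sup_{s\le T}\norm{a(X_s)}_p,\qquad \mathsf b_p=\sup_{s\le T}\norm{b(X_s,\ts)}_p .
\]
These quantities are bounded uniformly in $\ve$. For a deterministic $\phi\in\LL^2(0,T)$ and
$p\ge1$, the Burkholder--Davis--Gundy inequality with exponent $p\vee2$ and Minkowski's
inequality give
\begin{equation}\label{eq:bdg}
\Big\lVert\int_0^T\phi(u)\,dZ_u\Big\rVert_p
\le c_p\,\ve\,\mathsf a_{p\vee2}\norm{\phi}_{\LL^2(0,T)}+\mathsf b_p\norm{\phi}_{\LL^1(0,T)} .
\end{equation}

We use two other standard results. The stochastic Fubini theorem \cite[Theorem 2.2]{Ver}
allows us to exchange the integrals in $\int_0^t\int_0^tF(s,u)\,dZ_u\,ds$ when $F$ is
deterministic, measurable, and $\int_0^t\norm{F(s,\cdot)}_{\LL^2(0,t)}ds<\infty$. Kolmogorov's
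criterion \cite[Theorem I.2.1]{RY} shows that, for a continuous random field $Y$ on $\Theta$
and $p>2d_\Theta$,
\begin{equation}\label{eq:kol}
\Big\lVert\sup_{\theta\ne\theta'}\frac{|Y(\theta)-Y(\theta')|}{|\theta-\theta'|^{1/2}}\Big\rVert_p
\le C(p,\Theta)\,\sup_{\theta\ne\theta'}\frac{\norm{Y(\theta)-Y(\theta')}_p}{|\theta-\theta'|}.
\end{equation}
The criterion is usually stated on a cube. To reduce to that case, compose $Y$ with the
projection onto the convex set $\Theta$, which is $1$-Lipschitz.

\section{Approximate inversion of the kernel}\label{S:inv}

\subsection{Main result}

For $0<h<1$, let $\varphi_h(s)=h\lfloor s/h\rfloor$. The reconstruction of $Z$ from the sample
$(X_{ih})_i$ is
\[
Z^{(h)}_t=\int_0^tL(t-s)\,(X_{\varphi_h(s)}-x_0)\,ds .
\]

\begin{theorem}\label{T:inv}
Assume \ref{A:lip} and \ref{A:res}, and let $p\ge1$. There is a constant $c(p)$, independent
of $a$, $b$ and $\ve$, such that for all $t\in[0,T]$ and $0<h<1$,
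\begin{equation}\label{eq:main}
\norm{Z^{(h)}_t-Z_t}_p\le c(p)\,\big(\ve h^{1/2}\,\mathsf a_{p\vee2}+h^\alpha\,\mathsf b_p\big).
\end{equation}
Consequently $\sup_{t\le T}\norm{Z^{(h)}_t-Z_t}_p\le C(\ve h^{1/2}+h^\alpha)\le Ch^{1/2}$.
\end{theorem}

\begin{remark}\label{R:p}
Theorem 3.1 of \cite{GY} is the case $\ve=1$. It is proved there for $p\ge2$, and stated with
$\mathsf a_p$ for all $p\ge1$. For $p<2$ that form follows from \eqref{eq:main}: either
$\mathsf a_p=\mathsf a_2=0$, or we multiply $c(p)$ by the finite ratio
$\mathsf a_2/\mathsf a_p$. The constant then depends on the equation, though not on $t$ or
$h$. The Appendix shows that this dependence cannot be avoided.
\end{remark}

\subsection{Representation of the error}

Fix $t\in[0,T]$. We insert $X_{\varphi_h(s)}-x_0=\int_0^tK(\varphi_h(s)-u)\,dZ_u$ into the
definition of $Z^{(h)}_t$ and exchange the integrals, which is allowed because $L\in\LL^1(0,T)$
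and $K\in\LL^2(0,T)$. By \ref{A:res}, we have $\int_0^tL(t-s)K(s-u)\,ds=1$ for $0\le u<t$.
Hence
\begin{equation}\label{eq:rep}
Z^{(h)}_t-Z_t=\int_0^t\xi(u)\,dZ_u,\qquad
\xi(u)=\int_0^tL(t-s)\big[K(\varphi_h(s)-u)-K(s-u)\big]\,ds .
\end{equation}
We estimate the two factors in $\xi$ on the cells $J_i=[ih,(i+1)h]$, in terms of
\[
\lambda_m=(1+m)^{-\alpha},\qquad \kappa_m=(1+m)^{\alpha-2},\qquad m\ge0 .
\]

\begin{lemma}\label{L:cell}
Let $q\in\{1,2\}$, $0\le j\le i\le n:=\lfloor t/h\rfloor$ and $s\in J_i\cap[0,t]$. Then, with
$C$ depending only on $c$ and $\alpha$,
\begin{align}
\norm{K(ih-\cdot)-K(s-\cdot)}_{\LL^q(J_j)}&\le C\,h^{\alpha-1+1/q}\,\kappa_{i-j},\label{eq:cellK}\\
\int_{J_i\cap[0,t]}|L(t-v)|\,dv&\le C\,h^{1-\alpha}\,\lambda_{n-i}.\label{eq:cellL}
\end{align}
\end{lemma}

\begin{proof}
Let $m=i-j$. If $m\le1$, the norm in \eqref{eq:cellK} is at most
$2c\,(\int_0^{2h}u^{q(\alpha-1)}du)^{1/q}=Ch^{\alpha-1+1/q}$. If $m\ge2$, the mean value
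theorem bounds the function on $J_j$ by $c\,h\,((m-1)h)^{\alpha-2}$, and we use
$m-1\ge(1+m)/3$. Likewise, with $m=n-i$, the integral in \eqref{eq:cellL} is at most
$c\int_0^{2h}u^{-\alpha}du$ if $m\le1$, and at most $c\,h\,((m-1)h)^{-\alpha}$ if $m\ge2$.
\end{proof}

\subsection{Proof of Theorem \ref{T:inv}}

The function $\xi$ vanishes for $u>t$, and for $u\in J_j$ only the times $s\ge jh$ contribute
to $\xi(u)$. Minkowski's inequality and Lemma \ref{L:cell} therefore give
\[
\norm{\xi}_{\LL^q(J_j)}\le C\,h^{1/q}\sum_{i=j}^n\lambda_{n-i}\,\kappa_{i-j},
\qquad 0\le j\le n,\quad q\in\{1,2\}.
\]
The sum is the term of index $n-j$ in the convolution of $(\lambda_m)_{m\le n}$ with $\kappa$,
and $\kappa$ is summable since $\alpha<1$. We take the $\ell^q$ norm in $j$ and apply Young's
inequality $\norm{x*y}_{\ell^q}\le\norm{x}_{\ell^q}\norm{y}_{\ell^1}$:
\[
\norm{\xi}_{\LL^q(0,t)}\le C\,h^{1/q}\Big(\sum_{m=1}^{n+1}m^{-q\alpha}\Big)^{1/q}.
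\]
For $q=2$ the right-hand side is at most $Ch^{1/2}$, since $2\alpha>1$. For $q=1$ it is at most
$Ch(n+1)^{1-\alpha}\le C(T+1)^{1-\alpha}h^\alpha$. Now \eqref{eq:main} follows from
\eqref{eq:bdg} and \eqref{eq:rep}. \qed

\section{Statistical application}\label{S:stat}

We recall the estimator of \cite{GY}. The step $h$ and an integer $k\ge1$ depend on $\ve$, and
all limits are taken as $\ve\to0$. Put $\Delta=kh$, $N=\lfloor T/\Delta\rfloor$ and
$t_j=j\Delta$. Given a weight $H:\R^d\to\R^{d\times d}$, the residuals and the contrast are
\[
\Xi_j(\theta)=Z^{(h)}_{t_{j+1}}-Z^{(h)}_{t_j}-\Delta\,b(X_{t_j},\theta),\qquad
\mathbb C(\theta)=\sum_{j=0}^{N-1}\Xi_j(\theta)^*H(X_{t_j})\,\Xi_j(\theta).
\]
The estimator $\hth$ is any measurable minimizer of $\mathbb C$ on $\Theta$.

\begin{assumption}\label{A:H}
The function $H$ is globally Lipschitz, and its values are symmetric and uniformly positive
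definite.
\end{assumption}

\begin{assumption}\label{A:id}
If $\theta\ne\ts$, then $\int_0^T|b(X^0_s,\theta)-b(X^0_s,\ts)|^2ds>0$.
\end{assumption}

We denote by $\Lip$ the class of scalar, vector or matrix valued functions $f$ on
$\R^d\times\Theta$ such that, for some $C$,
\[
|f(x,\theta)-f(x',\theta')|\le C(1+|x|+|x'|)^C\big(|x-x'|+|\theta-\theta'|\big).
\]
Since $\Theta$ is compact, these functions have polynomial growth in $x$, uniformly in $\theta$.
Hence $\Lip$ is stable under sums and products.

\subsection{Statistical results}

\begin{assumption}\label{A:step}
We have $\Delta\to0$ and $\ve h^{1/2}+h^\alpha=O(\Delta)$.
\end{assumption}

\begin{theorem}\label{T:cons}
Assume \ref{A:lip}--\ref{A:step} and $b\in\Lip$. Then $\hth\to\ts$ in probability.
\end{theorem}

For the limit distribution, we introduce
\[
I=\int_0^T\partial_\theta b(X^0_s,\ts)^*H(X^0_s)\,\partial_\theta b(X^0_s,\ts)\,ds,\qquad
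\mathcal G=\int_0^T\partial_\theta b(X^0_s,\ts)^*H(X^0_s)\,a(X^0_s)\,dB_s .
\]

\begin{assumption}\label{A:fast}
We have $\Delta^\alpha=o(\ve)$.
\end{assumption}

\begin{assumption}\label{A:inv}
The point $\ts$ lies in the interior $\mathring\Theta$ of $\Theta$, and $I$ is invertible.
\end{assumption}

\begin{theorem}\label{T:norm}
Assume \ref{A:lip}--\ref{A:inv}, that $b\in\Lip$ is differentiable in
$\theta\in\mathring\Theta$, and that $\partial_\theta b$ extends to a function in $\Lip$. Then
\[
\ve^{-1}(\hth-\ts)\longrightarrow I^{-1}\mathcal G\qquad\text{in probability.}
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 4.1 and 4.2 of \cite{GY}. In terms of $\Delta$, the conditions
imposed there on $k$ are \ref{A:step} with $o(\Delta)$ in place of $O(\Delta)$, together with
\ref{A:fast} for the second theorem. In both versions, \ref{A:step} and \ref{A:fast} force
$h=o(\ve^{1/\alpha^2})$.

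For consistency, \cite{GY} assumes that $\partial_\theta b$ is continuous with polynomial growth
on $\R^d\times\mathring\Theta$, the interior being understood to be nonempty. With \ref{A:lip}
and the convexity of $\Theta$, this gives $b\in\Lip$. For normality, \cite{GY} assumes the same
of all derivatives of $b$ of order at most two, which gives $\partial_\theta b\in\Lip$. It is
also assumed there of the third derivatives in $\theta$, which we do not use. The condition
$\ts\in\mathring\Theta$ is implicit in \cite{GY}, where $\partial_\theta b$ is defined only on
the interior and the proof starts from $\partial_\theta\mathbb C(\hth)=0$.
\end{remark}

\begin{remark}
If $H=(aa^*)^{-1}$ satisfies \ref{A:H}, then $\mathcal G$ has covariance $I$ and the limit law
is $\mathcal N(0,I^{-1})$. As explained in \cite{GY}, $I$ is then the Fisher information of the
continuous observation, so the estimator is efficient.
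\end{remark}

\subsection{Proofs of the statistical results}

Throughout this subsection we assume \ref{A:lip}, \ref{A:res} and \ref{A:step}, we take $\ve$ so
small that $\Delta<1\wedge T$, and we set
\[
\omega=\ve\Delta^{\alpha-1/2}+\Delta^\alpha .
\]
Then $\omega\to0$, and $\omega=o(\ve)$ under \ref{A:fast}. For $f\in\Lip$ of suitable dimensions,
define
\begin{gather*}
Q_f(\theta)=\Delta\sum_{j=0}^{N-1}f(X_{t_j},\theta),\qquad
S_f(\theta)=\sum_{j=0}^{N-1}f(X_{t_j},\theta)\,\Xi_j(\ts),\\
M_f(\theta)=\sum_{j=0}^{N-1}f(X_{t_j},\theta)\int_{t_j}^{t_{j+1}}a(X_s)\,dB_s
=\int_0^{t_N}f(X_{\varphi_\Delta(s)},\theta)\,a(X_s)\,dB_s .
\end{gather*}
As finite sums, these are continuous in $\theta$. If $U$ and $U'$ are values of $X$ or $X^0$ at
deterministic times, then \eqref{eq:mom} and the Cauchy--Schwarz inequality give, for every
$p\ge1$,
\begin{equation}\label{eq:f}
\Big\lVert\sup_\theta|f(U,\theta)|\Big\rVert_p\le C,\qquad
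\Big\lVert\sup_\theta|f(U,\theta)-f(U',\theta)|\Big\rVert_p\le C\norm{U-U'}_{2p}.
\end{equation}

\subsubsection{Convergence of Riemann sums}

The bounds \eqref{eq:X} below are known (see \cite{GY,RTY} for the first and \cite{GYtfe} for the
second). We include their proofs.

\begin{lemma}\label{L:riem}
For all $p\ge1$ and $s\in[t_j,t_{j+1}]\cap[0,T]$,
\begin{equation}\label{eq:X}
\norm{X_s-X_{t_j}}_p\le C\omega,\qquad \norm{X_s-X^0_s}_p\le C\ve .
\end{equation}
Moreover, for $f\in\Lip$, we have in probability
\[
\sup_\theta\Big|Q_f(\theta)-\int_0^Tf(X^0_s,\theta)\,ds\Big|\to0,\qquad
M_f(\ts)\to\int_0^Tf(X^0_s,\ts)\,a(X^0_s)\,dB_s .
\]
\end{lemma}

\begin{proof}
We have $X_s-X_{t_j}=\int_0^T\phi\,dZ$ with $\phi=K(s-\cdot)-K(t_j-\cdot)$. Summing
\eqref{eq:cellK} over the cells, with $\Delta$ in place of $h$, we get
$\norm{\phi}_{\LL^q(0,T)}\le C\Delta^{\alpha-1+1/q}$. Then \eqref{eq:bdg} gives the first bound.

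The function $y(t)=\norm{X_t-X^0_t}_p$ is bounded. By \ref{A:lip} and the
Burkholder--Davis--Gundy inequality, $y(t)\le C\ve+C\int_0^t|K(t-s)|\,y(s)\,ds$. Since
$K\in\LL^2(0,T)$, it follows that $y(t)^2\le C\ve^2+C\int_0^ty(s)^2ds$, and Gronwall's lemma gives
the second bound.

Thus $\norm{X_{\varphi_\Delta(s)}-X^0_s}_p\le C(\omega+\ve)$ for all $s\le T$. Since
$Q_f(\theta)=\int_0^{t_N}f(X_{\varphi_\Delta(s)},\theta)\,ds$ and $T-t_N<\Delta$, the first limit
holds in $\LL^1(\Omega)$ by \eqref{eq:f}. The second holds in $\LL^2(\Omega)$ by It\^o's isometry
and \eqref{eq:f}, applied with $p=4$ to $f$ and to $a$.
\end{proof}

\subsubsection{Weighted sums of residuals}

\begin{proposition}\label{P:res}
Let $f\in\Lip$. There are random variables $V_\ve\ge0$ with $\E V_\ve\le C$ such that
\[
|S_f(\theta)-\ve M_f(\ts)|\le V_\ve\,\big(\omega+\ve|\theta-\ts|^{1/2}\big)
\qquad\text{for all }\theta\in\Theta .
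\]
\end{proposition}

\begin{proof}
Write $f_j=f(X_{t_j},\theta)$ and $R_j=Z^{(h)}_{t_j}-Z_{t_j}$. By \eqref{eq:model},
\[
\Xi_j(\ts)=\ve\int_{t_j}^{t_{j+1}}a(X_s)\,dB_s+\beta_j+R_{j+1}-R_j,\qquad
\beta_j=\int_{t_j}^{t_{j+1}}\big[b(X_s,\ts)-b(X_{t_j},\ts)\big]\,ds .
\]
Since $R_0=0$, summation by parts gives
\[
S_f(\theta)-\ve M_f(\theta)=f_NR_N+\sum_{j=0}^{N-1}\big[f_j\beta_j-(f_{j+1}-f_j)R_{j+1}\big].
\]
By Theorem \ref{T:inv} and \ref{A:step}, $\norm{R_j}_2\le C\Delta$. By \eqref{eq:f} and
\eqref{eq:X},
\[
\norm{\beta_j}_2\le C\Delta\omega,\qquad
\Big\lVert\sup_\theta|f_j|\Big\rVert_2\le C,\qquad
\Big\lVert\sup_\theta|f_{j+1}-f_j|\Big\rVert_2\le C\omega .
\]
As $N\Delta\le T$ and $\Delta\le\omega$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:V1}
\E\sup_\theta|S_f(\theta)-\ve M_f(\theta)|\le C(\Delta+N\Delta\omega)\le C\omega .
\end{equation}
Next, $\norm{M_f(\theta)-M_f(\theta')}_p\le C|\theta-\theta'|$ for every $p\ge2$, by the
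Burkholder--Davis--Gundy inequality and \eqref{eq:mom}. Hence \eqref{eq:kol} gives
\begin{equation}\label{eq:V2}
\E\sup_{\theta\ne\ts}\frac{|M_f(\theta)-M_f(\ts)|}{|\theta-\ts|^{1/2}}\le C .
\end{equation}
We take for $V_\ve$ the supremum in \eqref{eq:V1} divided by $\omega$, plus the supremum in
\eqref{eq:V2}.
\end{proof}

\subsubsection{Proof of Theorem \ref{T:cons}}

Let $e(x,\theta)=b(x,\theta)-b(x,\ts)$, so that
$\Xi_j(\theta)=\Xi_j(\ts)-\Delta\,e(X_{t_j},\theta)$. The functions $f=e^*H$ and $fe$ belong to
$\Lip$, and expanding the squares gives
\[
\Delta^{-1}\big(\mathbb C(\theta)-\mathbb C(\ts)\big)=Q_{fe}(\theta)-2S_f(\theta).
\]
Here $M_f(\ts)=0$, so $\sup_\theta|S_f(\theta)|\to0$ in probability by Proposition \ref{P:res}. By
Lemma \ref{L:riem}, the right-hand side therefore converges in probability, uniformly in $\theta$,
to $\Phi(\theta)=\int_0^T(e^*He)(X^0_s,\theta)\,ds\ge0$. The left-hand side is nonpositive at
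$\hth$, hence $\Phi(\hth)\to0$ in probability. The function $\Phi$ is continuous on the compact set
$\Theta$, and by \ref{A:H} and \ref{A:id} it vanishes only at $\ts$. Thus $\hth\to\ts$ in
probability. \qed

\subsubsection{Proof of Theorem \ref{T:norm}}

Now take $f=(\partial_\theta b)^*H$, and let
$\Gamma(x,\theta)=\int_0^1\partial_\theta b(x,\ts+v(\theta-\ts))\,dv$. Both functions belong to
$\Lip$, and $e(x,\theta)=\Gamma(x,\theta)(\theta-\ts)$. By Theorem \ref{T:cons}, the event
$\{\hth\in\mathring\Theta\}$ has probability tending to one. On this event
$\partial_\theta\mathbb C(\hth)=0$, that is $\sum_{j<N}f(X_{t_j},\hth)\,\Xi_j(\hth)=0$, or
equivalently
\[
Q_{f\Gamma}(\hth)\;\ve^{-1}(\hth-\ts)=\ve^{-1}S_f(\hth).
\]
By Lemma \ref{L:riem} and consistency, $Q_{f\Gamma}(\hth)$ tends in probability to
$\int_0^T(f\Gamma)(X^0_s,\ts)\,ds=I$. By Proposition \ref{P:res}, consistency and $\omega=o(\ve)$,
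\[
\big|\ve^{-1}S_f(\hth)-M_f(\ts)\big|\le V_\ve\big(\omega/\ve+|\hth-\ts|^{1/2}\big)\to0
\]
in probability, while $M_f(\ts)\to\mathcal G$ by Lemma \ref{L:riem}. Since $I$ is invertible, the
theorem follows. \qed

\section{Appendix}

We justify the last sentence of Remark \ref{R:p}. It means that the comment following Theorem 3.1
in \cite{GY}, according to which the constant does not depend on the coefficients, should be
restricted to $p\ge2$.

\begin{proposition}
Let $1\le p<2$, $d=r=2$, $\ve=1$, $x_0=0$, $b=0$, $K(u)=u^{\alpha-1}$ for $u>0$, and
$0<h<1\wedge T$. Then $\norm{Z^{(h)}_h-Z_h}_p/\mathsf a_p$ is unbounded as $a$ ranges over the
Lipschitz functions with $\mathsf a_p>0$.
\end{proposition}

\begin{proof}
Let $g$ be smooth and $1$-periodic, supported in $[1/4,3/4]+\mathbb Z$, with $\int_0^1|g|^p=1$.
Since $p<2$, we can make $\mu=\int_0^1g^2$ as large as we wish. For an integer $\nu\ge1$, take
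$a(x)=\operatorname{diag}(1,g(\nu x_1))$. The first coordinate of $X$ is the centered Gaussian
process $W_s=\int_0^sK(s-u)\,dB^1_u$. On $[1/4,3/4]$, the density of a centered Gaussian variable
modulo $1$ is at most $1+2\sup_{\sigma>0}\gamma_\sigma(1/4)<\infty$, where $\gamma_\sigma$ is the
density of $\mathcal N(0,\sigma^2)$. Hence $\mathsf a_p$ is bounded independently of $g$ and $\nu$.

We have $Z^{(h)}_h=0$. Given $B^1$, the second coordinate of $Z_h$ is centered Gaussian with
variance $v_\nu=\int_0^hg(\nu W_s)^2ds$. Put $\bar g=g^2-\mu$. For $0<s<s'$ the pair $(W_s,W_{s'})$
has a density. Expanding $\bar g$ in its absolutely convergent Fourier series and using the
Riemann--Lebesgue lemma, we get $\E[\bar g(\nu W_s)\bar g(\nu W_{s'})]\to0$ as $\nu\to\infty$. By
dominated convergence, $v_\nu\to h\mu$ in $\LL^2(\Omega)$. Therefore
$\liminf_\nu\norm{Z_h}_p\ge\liminf_\nu\norm{Z_h}_1\ge(2h\mu/\pi)^{1/2}$, which is arbitrarily large.
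\end{proof}

\end{document}
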